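# Global continuous symmetry reduction of high-dimensional flows at near-linear cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slices remove the translational symmetry of a high-dimensional flow cheaply, but they are singular. Invariant polynomial bases are global, but too large to use. We construct a reduction that is both global and cheap. For a torus acting on $n$ Fourier modes, it is an explicit map that separates all group orbits and preserves the distances between them up to an explicit factor. For a torus of fixed dimension, this factor is polynomial in $n$ and the largest wave number, and the map is evaluated and inverted in a number of operations linear in $n$ up to logarithms. The construction extends to all compact solvable symmetry groups, including those of the Kuramoto–Sivashinsky, pipe and plane Couette flows. The reduced velocity is finite everywhere, so return maps have no singular set to avoid. Where the torus acts freely we also give a smooth reduction with $O(n)$ coordinates.

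## 1. Introduction

A return map reveals the recurrences of a chaotic flow only after states related by a symmetry have been identified. Siminos and Cvitanović [1] compared two ways of doing this for continuous symmetries. A Hilbert basis of invariant polynomials works on the whole state space, but they found it impractical beyond about ten dimensions. The method of moving frames, or slices [1,2], is cheap in any dimension, but introduces a singular set at which reduced trajectories jump. For the complex Lorenz flow they obtained a return map by placing the Poincaré section away from that set.

Later work on flows has patched several slices together [3,4], or fixed the phase of the first Fourier mode and assumed that this mode never vanishes [5–7]. Signal processing has produced global alternatives, notably separating monomials [8,9] and max filters [10,11]. For the Fourier modes $1,\dots,n$, evaluating these takes at least of order $n^2$ operations. A pseudospectral time step takes of order $n\log n$, so at high resolution the reduction would cost far more than the simulation.

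We show that a global reduction can be had for the price of a time step, up to logarithms. To our knowledge, no continuous map separating all group orbits of these $n$ modes was previously known to have subquadratic cost. The map constructed here is also bi-Lipschitz, with explicit constants, and involves no random or generic choices.

Section 2 fixes the notation and explains the obstacle, and sect. 3 states the main result. In sect. 4 we construct short integer relations among wave vectors. In sect. 5 we combine them into the reduction and prove its properties. Section 6 adds discrete symmetries and lowers the number of coordinates. Section 7 gives the smooth formulation, and sect. 8 treats the reduced flow and its return maps.

## 2. Symmetries of Fourier modes

Translations in $N$ periodic directions form a torus $T=(\mathbb R/2\pi\mathbb Z)^N$. It acts on $n\ge2$ complex modes $x_j=a_je^{i\varphi_j}$, with amplitudes $a_j\ge0$, by

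$$
(g(\theta)x)_j=e^{ik_j\cdot\theta}x_j,\qquad k_j\in\mathbb Z^N,\qquad 0<|k_j|\le K. \tag{1}
$$

The wave vectors $k_j$ may repeat. Every orthogonal representation of $T$ has this form, apart from coordinates fixed by $T$, which we carry along unchanged.

The distance between group orbits of a compact orthogonal group $G$ is

$$
\operatorname{dist}_G(x,y)=\min_{g\in G}|x-gy| .
$$

We drop the subscript when $G=T$. Here $|\cdot|$ is the Euclidean norm, and $|\cdot|_1$ will be the sum of the absolute values of the entries. For an angle $s$ we write $\|s\|$ for its distance to $2\pi\mathbb Z$, so that

$$
\tfrac2\pi\|s\|\le|e^{is}-1|\le\|s\| . \tag{2}
$$

For a set $S$ of modes, let $\Lambda(S)$ be the lattice generated by their wave vectors. The *relations* on $S$ form the lattice

$$
L(S)=\Big\{m\in\mathbb Z^S:\ \sum_j m_jk_j=0\Big\}.
$$

Each relation gives an invariant $e^{im\cdot\varphi}$, defined where the modes in $S$ are nonzero. Conversely, for $\psi\in\mathbb R^S$,

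$$
m\cdot\psi\in2\pi\mathbb Z\ \text{ for all }m\in L(S)
\quad\Longrightarrow\quad
\psi_j\equiv k_j\cdot\theta\ \text{ on }S\text{, for some }\theta\in T. \tag{3}
$$

Indeed, the hypothesis makes $k_j\mapsto\psi_j$ a well-defined homomorphism from $\Lambda(S)$ to the circle. It extends to $\mathbb Z^N$ because the circle is divisible.

The *base* $B(S)$ of an ordered set $S$ consists of the modes whose wave vector is not an integer combination of the preceding ones. Unless stated otherwise, modes are ordered by index. Replacing $S$ by $B(S)$ does not change the lattice generated by any initial segment. Hence

$$
\Lambda(B(S))=\Lambda(S),\qquad B(S\cup S')=B\big(B(S)\cup B(S')\big). \tag{4}
$$

### 2.1 An example: A periodic scalar field

Take $N=1$ and $k_j=j$, as in a truncation of the Kuramoto–Sivashinsky equation. The first Fourier mode slice uses the $n$ invariants $e^{-ij\varphi_1}x_j$. These generally have no limit as $x_1\to0$.

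Invariant monomials in the $x_j$ and $\bar x_j$ are continuous. However, on states with only two nonzero modes, a monomial can detect their relative phase only if it involves exactly these two. A separating list of monomials therefore has at least $n(n-1)/2$ members.

At any one state, $n-1$ relations suffice. The problem is to vary the choice of relations with the state, keeping the coordinates continuous and never using many more than $n$ relations at once.

## 3. Symmetry reduction

We count an arithmetic operation, a comparison, or an evaluation of an elementary function on real numbers as one operation. Set

$$
\ell=\lfloor N(1+\log_2K)\rfloor,\qquad H=(N+1)K^N,\qquad h=\lceil\log_2n\rceil .
$$

**Main result.** *For every action (1) there is an explicit invariant map $\Phi:\mathbb C^n\to\mathbb R^M$, with $M\le n+4\ell nh$, such that for all $x,y\in\mathbb C^n$*

$$
\frac{\operatorname{dist}(x,y)}{D}\le|\Phi(x)-\Phi(y)|\le\sqrt2\,\operatorname{dist}(x,y),
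\qquad D=32\,\ell^2H^3n\sqrt h . \tag{5}
$$

*The map is semialgebraic and positively homogeneous of degree one. It can be evaluated in $O(nh\,\ell^{O(1)})$ operations. A point on the group orbit of $x$ can be recovered from $\Phi(x)$ at the same cost.*

No states are excluded: any modes may vanish, and any isotropy is allowed. The *distortion* of a map is the ratio of its upper to its lower Lipschitz constant. For the example of sect. 2.1 we obtain $O(n\log^2n)$ coordinates and distortion $O(n^4\log^{5/2}n)$.

The map has corners, and some failure of smoothness is unavoidable (compare [12]). A differentiable invariant has zero derivative at the origin, so it cannot satisfy the lower bound in (5).

## 4. Relations among wave vectors

Let $U$ be a nonempty set of modes in any order $\prec$, and let $B$ be its base for that order. Let $J\subset B$ consist of the modes whose wave vector is not in the *real* span of the preceding ones. We establish three facts.

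**(a)** *The base is small: $|B|\le\ell$.*

**(b)** *The lattice $L(U)$ has a basis $m^u$, $u\in U\setminus J$, with $|m^u|_1\le H$. The relation $m^u$ involves only $u$ and elements of $B$ preceding $u$. If $u\notin B$, the coefficient of $u$ is $1$.*

**(c)** *For every $\psi\in\mathbb R^U$ there is $\theta\in T$ such that, for all $j\in U$,*

$$
\|\psi_j-k_j\cdot\theta\|\le\sum_{\substack{u\in(B\cup\{j\})\setminus J\\ u\preceq j}}\|m^u\cdot\psi\| . \tag{6}
$$

Since $J$ is nonempty, the sum in (6) has at most $\ell$ terms. By (b), every wave vector of $U$ is an integer combination of those of $B$, with coefficients of total absolute value at most $H$.

To prove (a), add the modes one at a time and follow the covolume of the generated lattice within its own span. It starts at $1$. A mode in $J$ multiplies it by at most $K$, and a mode in $B\setminus J$ divides it by at least $2$. It never falls below $1$, because its square is the Gram determinant of integer vectors. Thus $2^{|B\setminus J|}\le K^{|J|}$, and $|J|\le N$ gives (a).

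For (b), write $U'=U\setminus J$ and let $V$ be the covolume of $\Lambda(J)$. Hadamard's inequality gives $V\le K^N$. Combined with Cramer's rule, it also gives, for $u\in U'$,

$$
k_u=\sum_{j\in J,\ j\prec u}c_{uj}k_j,\qquad |c_{uj}|\le K^N/V . \tag{7}
$$

A relation is determined by its entries on $U'$, through $m_j=-\sum_{u\in U'}m_uc_{uj}$ for $j\in J$. These restrictions to $U'$ form a lattice $L'$, the kernel of the surjection $\mathbb Z^{U'}\to\Lambda(U)/\Lambda(J)$. Its index is $[\Lambda(U):\Lambda(J)]\le V$.

Choose a basis of $L'$ as the rows of a lower triangular matrix $A$ with positive diagonal entries $p_u$. Then $\prod_up_u\le V$. By (7), a relation whose entries on $U'$ vanish after $u$ has all its entries zero after $u$. So $p_u$ is the least positive integer for which $p_uk_u$ is an integer combination of the preceding wave vectors. In particular, $p_u=1$ exactly when $u\notin B$.

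The columns of $C=A^{-1}$ are a basis of the dual lattice of $L'$, which contains $\mathbb Z^{U'}$. We normalize them in two steps.

1. If $p_u=1$, replace column $u$ by the $u$th unit vector. The columns remain in the dual lattice and the determinant is unchanged, so they remain a basis.
2. From each other column subtract integer multiples of later columns, until $-1/(2p_j)<C_{ju}\le1/(2p_j)$ for all $j\succ u$.

This is a Hermite normal form. Redefine $A=C^{-1}$, and let $m^u$ be the relation corresponding to row $u$. Unit columns of $C$ are also unit columns of $A$, which gives the support claimed in (b).

It remains to bound the rows. For $i\prec u$, the equation $(AC)_{ui}=0$ yields

$$
|A_{ui}|\le\frac{p_i}{2}\sum_{i\prec j\preceq u}|A_{uj}| .
$$

Sum the absolute values in row $u$ from the diagonal backwards. The sum starts at $p_u$. It is unchanged at an index with $p_i=1$, and otherwise grows by a factor of at most $1+p_i/2\le p_i$. The total is therefore at most $V$. By (7), the entries on $J$ add at most $NK^N$. Hence $|m^u|_1\le H$.

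For (c), choose $\xi_u\in[-\pi,\pi]$ congruent to $m^u\cdot\psi$, and put

$$
\eta=C\xi\ \text{ on }U',\qquad \eta=0\ \text{ on }J. \tag{8}
$$

Then $m^u\cdot\eta=\xi_u$, so (3) gives a $\theta$ with $\psi_j-k_j\cdot\theta\equiv\eta_j$. The entries of $C$ have absolute value at most $1$, and its off-diagonal entries lie in the columns belonging to $B$. This proves (6).

Integer kernels and Hermite normal forms can be computed in time polynomial in the bit length of the input [13]. For $|U|\le2\ell$, finding $B$, $C$ and the $m^u$ therefore takes $\ell^{O(1)}$ operations.

*A historical note.* The description of torus invariants by relation lattices is classical. Dufresne and Jeffries [14] and Domokos [15] study which monomials separate orbits, and how few variables they need involve. Bürgisser, Doğan, Makam, Walter and Wigderson use a basis of the relation lattice to decide equality of orbits [16], and to approximate orbit distances within an exponential factor when no coordinate vanishes [17]. Such a basis depends on the set of nonzero coordinates. The next section joins the bases for different sets into one continuous map.

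## 5. The method of amplitude gaps

Split $\{1,\dots,n\}$ into two consecutive halves, the first of size $\lceil n/2\rceil$, and repeat until single modes remain. The sets of size at least two that arise are called *blocks*. The full set is the *root*. A block at depth $i$ has at most $2^{h-i}$ elements. Hence each mode $j$ lies in at most $h$ blocks, and

$$
\sum_I|I|\le nh,\qquad \sum_{I\ni j}|I|<4n . \tag{9}
$$

For a block $I$ with halves $I',I''$ and a subset $S\subset I$, put

$$
U_I(S)=B(S\cap I')\cup B(S\cap I'').
$$

This set has at most $2\ell$ elements, and by (4) its base is $B(S)$. Let $R_I(S)$ be the basis of relations on $U_I(S)$ given by (b), in index order. Let $F_I(S,\varphi)\in\mathbb C^{2\ell}$ list the invariants $e^{im\cdot\varphi}$ for $m\in R_I(S)$, padded with zeros.

We weight this list by the *amplitude gap*

$$
\delta_I(S)=\max\Big\{0,\ \min_{j\in S}a_j-\max_{j\in I\setminus S}a_j\Big\},
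$$

where a maximum over the empty set is $0$. The reduction consists of the amplitudes, together with one list for each block $I$ and each $r=1,\dots,|I|$:

$$
\Phi(x)=\big(a,(\Phi_{I,r}(x))_{I,r}\big),\qquad
\Phi_{I,r}(x)=\kappa\sum_{\substack{S\subset I\\|S|=r}}\delta_I(S)\,F_I(S,\varphi),\qquad
\kappa=\frac1{H\sqrt{2\ell h}} . \tag{10}
$$

Terms with zero gap are set to zero. A gap is positive only when $S$ consists of the $r$ strictly largest amplitudes in $I$, all of them nonzero. So *at most one term of each sum is nonzero*, and its phases are well defined.

Each term is continuous, because $F_I$ is bounded and is continuous wherever its gap is positive. Each term is also invariant, semialgebraic and positively homogeneous. The bound on $M$ follows from (9).

### 5.1 An example: Two and three modes

The complex Lorenz equations have two modes with $k_1=k_2=1$, and an invariant coordinate $z$. Omitting zero entries,

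$$
\Phi=\Big(a_1,\ a_2,\ \kappa\,\frac{\bar x_1x_2}{\max(a_1,a_2)},\ z\Big).
$$

The Hilbert basis of [1] contains $\bar x_1x_2$, which compresses distances near the $z$-axis. The coordinate slice of [1] uses, up to a constant phase, $\bar x_1x_2/a_1$, which jumps at $x_1=0$. Dividing by the larger amplitude removes both defects.

For $(k_1,k_2,k_3)=(1,2,3)$ the blocks are $\{1,2\}$ and $\{1,2,3\}$. Besides the amplitudes, the nonzero coordinates are $\kappa$ times

$$
\min(a_1,a_2)\,e^{i(\varphi_2-2\varphi_1)},\qquad \min(a_1,a_2,a_3)\,e^{i(\varphi_3-3\varphi_1)},
$$

$$
\big(\min(a_1,a_3)-a_2\big)_+e^{i(\varphi_3-3\varphi_1)}+\big(\min(a_2,a_3)-a_1\big)_+e^{i(2\varphi_3-3\varphi_2)} .
$$

As $x_1\to0$, every term containing $\varphi_1$ tends to zero, and the last term retains the relative phase of the other two modes.

### 5.2 Evaluation and reconstruction

Sort the amplitudes, breaking ties by index, and work from single modes up to the root. For each block $I$ and each $r$, store the base of the set $S$ of its $r$ largest modes.

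The sets $S\cap I'$ and $S\cap I''$ consist of the largest modes of the two halves, so their bases are already stored. One Hermite normal form computation on their union gives $R_I(S)$ and $B(S)$. The gap is a difference of consecutive sorted amplitudes. By (9) there are at most $nh$ pairs $(I,r)$, so the total cost is $O(nh\,\ell^{O(1)})$.

To reconstruct a state from $\Phi(x)$, read off the amplitudes and the set $S$ of nonzero modes. For each block meeting $S$, the gap $\delta_I(S\cap I)$ is positive and known. Thus $m\cdot\varphi$ is known modulo $2\pi$ for all $m\in R_I(S\cap I)$.

At the root, formula (8) with $\psi=\varphi$ turns these data into the phases of some rotated copy $g(-\theta)x$ on $U_{\rm root}(S)$. Now descend through the blocks. On reaching $I$, we know the phases of this copy on $B(S\cap I)$. By (b), each other mode of $U_I(S\cap I)$ has coefficient $1$ in a known relation that otherwise involves only this base. Its phase is therefore determined. This reaches every nonzero mode within the same operation count.

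### 5.3 The upper bound

First suppose that the amplitudes are positive and distinct, so that $\Phi$ is smooth near $x$. In a block $I$, let $S_r$ be the set of the $r$ largest modes and let $\delta_r=\delta_I(S_r)$. For a relation $m\in R_I(S_r)$,

$$
\big|d(\delta_re^{im\cdot\varphi})\big|^2=(d\delta_r)^2+\delta_r^2\,(m\cdot d\varphi)^2
\le(d\delta_r)^2+H^2\delta_r^2\sum_{j\in S_r}(d\varphi_j)^2 .
$$

The gaps are differences of consecutive amplitudes, so $\sum_r(d\delta_r)^2\le4\sum_{j\in I}(da_j)^2$. For a fixed $j$, the gaps with $j\in S_r$ sum to $a_j$, so their squares sum to at most $a_j^2$. Since $H\ge2$,

$$
\sum_r|d\Phi_{I,r}|^2\le2\ell\kappa^2H^2\sum_{j\in I}\big((da_j)^2+a_j^2(d\varphi_j)^2\big)=\frac1h\sum_{j\in I}|dx_j|^2 .
$$

Summing over blocks and adding $|da|^2$ gives $|d\Phi|^2\le2|dx|^2$.

Along a segment starting at such an $x$, the functions $a_j^2$ and $a_i^2-a_j^2$ $(i\ne j)$ are nonzero polynomials. The segment thus contains only finitely many points where the calculation fails, and integration gives $|\Phi(x)-\Phi(y)|\le\sqrt2|x-y|$. Continuity extends this to all $x$. Minimizing over the group orbit of $y$ proves the upper bound in (5).

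### 5.4 The lower bound

Write $E=|\Phi(x)-\Phi(y)|$. Suppose first that $x$ and $y$ have the same amplitudes, and let $\psi_j=\arg x_j-\arg y_j$ on the nonzero modes. For a threshold $t>0$ define

$$
S_t=\{j:a_j>t\},\qquad e_I(t)=\sum_{m\in R_I(S_t\cap I)}\|m\cdot\psi\| .
$$

*The errors are small on average over thresholds.* For nonempty $S\subset I$, the thresholds with $S_t\cap I=S$ form an interval of length $\delta_I(S)$. Block $I$ contributes $2\ell|I|$ complex entries to $\Phi(x)-\Phi(y)$; let $E_I$ be their Euclidean norm. Then (2), (10) and the Cauchy–Schwarz inequality give

$$
\int_0^\infty e_I(t)\,dt\le\frac{\pi}{2\kappa}\sqrt{2\ell|I|}\;E_I .
$$

Applying Cauchy–Schwarz again and using (9), we obtain for each mode $j$

$$
\sum_{I\ni j}\int_0^\infty e_I(t)\,dt\le2\pi\ell H\sqrt{nh}\;E . \tag{11}
$$

*At each threshold, one rotation nearly aligns all modes above it.* Fix $t$. By (c), each block has a rotation $\theta_I$ with

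$$
\|\psi_j-k_j\cdot\theta_I\|\le e_I(t)\qquad\text{for }j\in U_I(S_t\cap I).
$$

Suppose the block $I'$ is a half of $I$. The base $B(S_t\cap I')$ lies in both $U_{I'}(S_t\cap I')$ and $U_I(S_t\cap I)$. Therefore $\|k_b\cdot(\theta_{I'}-\theta_I)\|\le e_{I'}(t)+e_I(t)$ for each $b$ in this base. By (b),

$$
\|k_j\cdot(\theta_{I'}-\theta_I)\|\le H\big(e_{I'}(t)+e_I(t)\big)\qquad\text{for all }j\in S_t\cap I'.
$$

For $j\in S_t$, the smallest block $I$ containing $j$ has $\{j\}$ as a half, so $j\in U_I(S_t\cap I)$. Adding the estimates along the chain from that block to the root gives

$$
\|\psi_j-k_j\cdot\theta_{\rm root}\|\le2H\sum_{I\ni j}e_I(t). \tag{12}
$$

The factor $H$ occurs only once here, however long the chain.

*One rotation serves for all thresholds.* Order the nonzero modes by decreasing amplitude, and let $m^u$ be the relations given by (b) for this order. For $t<a_u$ the relation $m^u$ is supported in $S_t$. Since $\sum_jm^u_jk_j=0$, inequality (12) implies

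$$
\|m^u\cdot\psi\|\le2H\sum_j|m_j^u|\sum_{I\ni j}e_I(t).
$$

The left side does not depend on $t$. Integrating over $0<t<a_u$, and using (11) and $|m^u|_1\le H$, we find

$$
a_u\|m^u\cdot\psi\|\le4\pi\ell H^3\sqrt{nh}\;E .
$$

Take the rotation $\theta$ given by (c) for this order. The sum (6) has at most $\ell$ terms, each with $a_u\ge a_j$. Hence

$$
|x_j-e^{ik_j\cdot\theta}y_j|\le a_j\|\psi_j-k_j\cdot\theta\|\le4\pi\ell^2H^3\sqrt{nh}\;E .
$$

Summing the squares gives $\operatorname{dist}(x,y)\le D_0E$, with $D_0=4\pi\ell^2H^3n\sqrt h$.

For arbitrary $x,y$, let $z$ have the amplitudes of $x$ and the phases of $y$, choosing any phase where $y_j=0$. The amplitudes are coordinates of $\Phi$, so $|z-y|\le E$. The upper bound then gives $|\Phi(x)-\Phi(z)|\le(1+\sqrt2)E$. Thus

$$
\operatorname{dist}(x,y)\le\operatorname{dist}(x,z)+|z-y|\le\big((1+\sqrt2)D_0+1\big)E\le DE .
$$

This completes the proof of the main result.

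*A historical note.* Weighting nested sets by gaps between sorted values is the idea of the Lovász extension of a set function [18]. Merging small summaries along a binary tree is a standard algorithmic device. The closest earlier invariants are those of Cahill, Contreras and Contreras Hip [9] for finite abelian groups. They multiply a fixed list of phase monomials by the smallest nonzero amplitude, which gives a map that is discontinuous where modes vanish.

Bi-Lipschitz embeddings of orbit spaces are known to exist for all compact groups; see [19] and the work of Eriksson-Bique and Zolotov discussed there. For circle actions, Qaddura [11] proves that sufficiently many generic max filters form one. For the modes $1,\dots,n$ that theorem uses of order $n^2$ templates, each with $n$ coefficients, and gives no explicit lower constant.

## 6. Discrete symmetries and fewer coordinates

### 6.1 Reflections and other solvable extensions

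A compact solvable group $G\subset \mathrm O(d)$ has a chain

$$
T=G_0\triangleleft G_1\triangleleft\dots\triangleleft G_q=G
$$

with $T$ a torus and each quotient finite cyclic. For $\mathrm O(2)$ and $\mathrm{SO}(2)\times\mathrm O(2)$, which occur in the Kuramoto–Sivashinsky and pipe flows, $q=1$. For plane Couette flow, $q=2$.

*For fixed $N$ and fixed order of $G/T$, there is an explicit $G$-invariant, semialgebraic, positively homogeneous map with distortion at most $K^{3N}d^{\,q+1}(\log dK)^{O(1)}$. The number of its coordinates and its evaluation and reconstruction costs are $d(\log dK)^{O(1)}$.*

We start from the main result and treat one step of the chain. Let $G/G'$ be cyclic of order $p$, generated by $\gamma$. Suppose $\Phi':\mathbb R^d\to\mathbb R^M$ reduces $G'$, with lower and upper Lipschitz constants $\alpha$ and $\beta$. Put $\zeta=e^{2\pi i/p}$ and

$$
Y_s(x)=p^{-1}\sum_{r=0}^{p-1}\zeta^{-rs}\,\Phi'(\gamma^rx)\in\mathbb C^M,\qquad s=1,\dots,p .
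$$

Since $G'$ is normal, $Y=(Y_1,\dots,Y_p)$ is $G'$-invariant, and $\gamma$ preserves $\operatorname{dist}_{G'}$. Parseval's identity then shows that $Y$ has the same constants $\alpha,\beta$. Moreover, $Y_s(\gamma x)=\zeta^sY_s(x)$.

Let a circle act on $Y_s$ with wave number $s$. Add one complex mode with wave number $p$ and value $Y_0=|Y|$, and write $\widehat Y=(Y_0,Y)$. Rotation by $2\pi/p$ sends $\widehat Y(x)$ to $\widehat Y(\gamma x)$.

Let $\epsilon$ be the distance between the circle orbits of $\widehat Y(x)$ and $\widehat Y(y)$. Using rotations by multiples of $2\pi/p$ gives $\epsilon\le\sqrt2\beta\operatorname{dist}_G(x,y)$.

For the converse, replace $y$ by a suitable $\gamma^ry$, so that the optimal angle satisfies $|\theta|\le\pi/p$. The extra mode gives $|Y_0(x)-e^{ip\theta}Y_0(y)|\le\epsilon$. Both values of $Y_0$ are nonnegative, so $|Y_0(x)-Y_0(y)|\le\epsilon$ and

$$
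|e^{ip\theta}-1|\,|Y(y)|\le2\epsilon .
$$

Since $|e^{is\theta}-1|\le|e^{ip\theta}-1|$ for $1\le s\le p$, the rotation moves $Y(y)$ by at most $2\epsilon$. Therefore $\alpha\operatorname{dist}_G(x,y)\le|Y(x)-Y(y)|\le3\epsilon$.

Now apply (10) to the $pM+1$ modes of $\widehat Y$, with $N=1$ and $K=p$. For fixed $p$, this multiplies the distortion by $O(M\sqrt{\log M})$. It uses $O(M\log M)$ coordinates and operations, besides $p$ evaluations of $\Phi'$.

To reconstruct, recover $\widehat Y$ up to rotation and rotate its extra mode onto the nonnegative axis. Summing the $Y_s$ then gives $\Phi'(\gamma^rx)$ for some $r$. Induction along the chain proves the claim.

### 6.2 Linear compression

Let $c\ge1$ be the dimension of the orbit space, and let $\Phi$ be any of the maps constructed above.

*For almost every real $2c\times M$ Toeplitz matrix $W$, the map $W\Phi$ is bi-Lipschitz on the orbit space.*

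A fast Fourier transform applies $W$ in $O(M\log M)$ operations, so $2c$ coordinates suffice at near-linear cost. The proof is the usual projection argument [8,20,21], restricted to Toeplitz matrices. It uses the facts that semialgebraic maps do not increase dimension and that closure preserves it [22].

The differences $\Phi(x)-\Phi(y)$ form a semialgebraic cone of dimension at most $2c$. The closure $\Sigma$ of its set of unit vectors is therefore compact, of dimension at most $2c-1$.

Write $W_{ij}=b_{i-j}$. For $\xi\ne0$ with first nonzero entry $\xi_j$, the equations $W\xi=0$ are triangular in $b_{1-j},\dots,b_{2c-j}$, with diagonal $\xi_j$. They thus impose $2c$ independent conditions on $W$. The matrices that annihilate some $\xi\in\Sigma$ consequently form a set of codimension at least one. For every other $W$, compactness gives $\min_\Sigma|W\xi|>0$, which proves the claim.

The explicit lower constant and the fast reconstruction apply only to the uncompressed map.

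## 7. Smooth formulation: a slice for each mode

Newton searches and Floquet analysis are easier in smooth coordinates. Assume that the wave vectors generate $\mathbb Z^N$, which means that $T$ acts faithfully. For $\varepsilon>0$ let

$$
X_\varepsilon=\{x:\ \Lambda(S_{2\varepsilon})=\mathbb Z^N\},\qquad\text{where } S_t=\{j:a_j>t\}.
$$

The torus acts freely on this open set. Every compact set of states with trivial isotropy lies in some $X_\varepsilon$.

*There is an explicit smooth invariant map $\Psi$ on $X_\varepsilon$, with $O(Nn)$ coordinates and cost $O(nh\,\ell^{O(1)})$, that induces an injective immersion of $X_\varepsilon/T$.*

We first construct $n+1$ moving frames, at least one of which is regular at each state. Let $\chi$ be a smooth step function built from exponentials, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. For $r=0,\dots,n$ put

$$
t_r=\varepsilon(1+r/n),\qquad w_r=\prod_j\chi\big(n|a_j-t_r|/\varepsilon\big).
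$$

These weights are smooth, since each factor is constant near $x_j=0$ and near $a_j=t_r$. Each mode gives a factor different from $1$ for at most one $r$. Hence some $w_r$ equals $1$, and all the weights can be computed in $O(n)$ operations.

The base of $S_{t_r}$ generates $\mathbb Z^N$. Append the $\nu$th unit vector to its wave vectors and use (b) to express that vector as $\sum_jb_jk_j$. Set $\theta_{r,\nu}=b\cdot\varphi$. Then $\theta_r\in T$ is a moving frame: $\theta_r(g(\theta)x)=\theta_r(x)+\theta$. It is smooth except where an amplitude equals $t_r$, and $w_r$ vanishes near such points. By (4), all these bases are found by inserting the modes in order of decreasing amplitude.

Applying every frame to every mode would cost $n^2$ operations, so we share the modes among the frames. Put

$$
\sigma_{-1}=0,\qquad \sigma_r=n\,\frac{w_0+\dots+w_r}{w_0+\dots+w_n},\qquad
\mu_{jr}=w_r\,\chi\big(\sigma_r-j+\tfrac12\big)\,\chi\big(j-\sigma_{r-1}+\tfrac12\big).
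$$

For each mode $j$ there is an $r$ with $\sigma_{r-1}<j\le\sigma_r$, and then $\mu_{jr}=w_r>0$. Conversely, $\mu_{jr}>0$ requires $\sigma_{r-1}-\frac14<j<\sigma_r+\frac14$. If $(j,r)$ and $(j',r')$ both satisfy this condition and $r'<r$, then $j'\le j$. So these pairs have distinct sums $j+r$, and one pass through the indices lists them. Each of the smooth invariants

$$
Q_s=\sum_{j+r=s}\mu_{jr}\,e^{-ik_j\cdot\theta_r}x_j,\qquad s=1,\dots,2n,
$$

therefore has at most one nonzero term.

To record the frames relative to each other, form the nonzero polynomials

$$
Z_\nu(\lambda)=\sum_{r=0}^nw_re^{i\theta_{r,\nu}}\lambda^r,\qquad \nu=1,\dots,N .
$$

The rotation $g(\theta)$ multiplies $Z_\nu$ by $e^{i\theta_\nu}$. Let $Z_\nu^*$ have the conjugate coefficients, and let a prime denote $d/d\lambda$. Define $\Psi$ to consist of the $w_r$, the $Q_s$, and the coefficients of $Z_\nu Z_\nu^*$ and $Z_\nu'Z_\nu^*$. Fast polynomial multiplication gives the stated cost.

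Suppose $\Psi(x)=\Psi(y)$. Then $Z_\nu'/Z_\nu$ is the same for both states, so their polynomials $Z_\nu$ differ by a constant factor. This factor has modulus one because the weights agree. After rotating $y$, all the $Z_\nu$ agree, and hence so do all frames with $w_r>0$. Each $x_j$ can be read from some $Q_{j+r}$, so $x=y$.

Now suppose $d\Psi(\xi)=0$, and take all differentials along $\xi$. Then $(dZ_\nu/Z_\nu)'=d(Z_\nu'/Z_\nu)=0$, so $dZ_\nu=c_\nu Z_\nu$. The constants $c_\nu$ are imaginary because $dw_r=0$. Subtracting a group tangent from $\xi$ makes them zero. Then $d\theta_r=0$ wherever $w_r>0$, and $d\mu_{jr}=0$. The equations $dQ_{j+r}=0$ now force $\xi_j=0$ for every $j$. Thus the kernel of $d\Psi$ is exactly the tangent space of the group orbit.

*A historical note.* Frames with weights that vanish at their singularities are used by Dym, Lawrence and Siegel [23], who also credit Pozdnyakov and Ceriotti. Recovering a polynomial up to a phase from quadratic data is familiar in phase retrieval [24]. The monotone assignment of modes to frames is what keeps the cost near-linear here.

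## 8. The reduced flow and its return maps

Let $\dot x=v(x)$ be a smooth $G$-equivariant system with flow $f^\tau$. Let $\Phi$ be one of the maps of sects. 5 and 6, with lower and upper constants $\alpha$ and $\beta$. On its image define

$$
\bar v(\Phi(x))=\lim_{s\downarrow0}\frac{\Phi(x+sv(x))-\Phi(x)}{s}.
$$

The limit exists because a bounded semialgebraic function of one variable has one-sided limits [22]. By equivariance it depends only on the group orbit of $x$.

That orbit is a compact smooth submanifold. Its distance from $x+sv(x)$ is therefore $s|v_\perp(x)|+O(s^2)$, where $v_\perp$ is the component of $v$ normal to it. At every state, then,

$$
\alpha\,|v_\perp(x)|\le|\bar v(\Phi(x))|\le\beta\,|v_\perp(x)| . \tag{13}
$$

For the map (10), the reduced speed never exceeds $\sqrt2$ times the original speed. It vanishes exactly at equilibria and relative equilibria.

The curve $u(\tau)=\Phi(f^\tau x_0)$ solves $\dot u=\bar v(u)$, with $\dot u$ the right derivative. It is the only continuous solution in the image of $\Phi$ with this initial value. To see this, let $\Phi(y(\tau))$ be another. The lower Lipschitz bound gives

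$$
\operatorname{dist}_G\big(y(\tau+s),f^sy(\tau)\big)=o(s).
$$

On a bounded set and for small $s$, the map $f^s$ increases $\operatorname{dist}_G$ by at most a factor $e^{C_0s}$. The continuous function $\rho(\tau)=\operatorname{dist}_G(y(\tau),f^\tau x_0)$ thus has upper right derivative at most $C_0\rho$. Since $\rho(0)=0$, Gronwall's inequality gives $\rho\equiv0$.

A reduced trajectory closes at time $\tau$ exactly when $f^\tau x_0\in Gx_0$. All relative periodic orbits therefore become periodic in the same coordinates, and no spurious cycles arise.

Finally, take any $G$-invariant Poincaré section. Its first return map $P$ is equivariant, so $\bar P(\Phi(x))=\Phi(P(x))$ defines a reduced return map. For inequivalent $x,y$ and every $j$ for which the iterates exist,

$$
\frac\alpha\beta\,\frac{\operatorname{dist}_G(P^jx,P^jy)}{\operatorname{dist}_G(x,y)}
\le\frac{|\bar P^j\Phi(x)-\bar P^j\Phi(y)|}{|\Phi(x)-\Phi(y)|}
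\le\frac\beta\alpha\,\frac{\operatorname{dist}_G(P^jx,P^jy)}{\operatorname{dist}_G(x,y)} .
$$

The constants do not depend on $j$. Exponential separation rates are therefore those of the orbit space itself. So are the Hausdorff and box dimensions of bounded invariant sets, which bi-Lipschitz maps preserve.

If $G=T$ and a compact invariant set has trivial isotropy, $\Psi$ embeds a neighborhood of its quotient smoothly. In these coordinates the reduced vector field is smooth, and so are the maps between transversal sections.

## 9. Discussion and conclusions

For the translations and reflections of periodic domains, the choice described in [1] between a global reduction and a computable one can be avoided. The map (10) covers every state, has the explicit stability bounds (5), and is evaluated and inverted at near-linear cost. Like a moving frame, it can be applied to the output of an existing simulation. Unlike a slice, it places no restriction on where a Poincaré section may lie.

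The reduced state space is a curved subset of a larger coordinate space, and the fast reconstruction assumes a point of that subset. The constant $D$ is a worst-case bound that we have not optimized, and we give no quantitative lower bound for $\Psi$. The costs are operation counts; we have not tested the methods numerically. Groups with a nonabelian identity component, such as $\mathrm{SO}(3)$, are not covered. Whether a return map is nearly one-dimensional remains a property of the particular flow and section.

The main question left open is whether near-linear cost is compatible with a distortion that grows only like a power of $\log n$.
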